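\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{The Erd\H{o}s--Ulam problem for generic $\ell_p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all but countably many $p>1$, we show that a subset of $\R^d$ with rational $\ell_p$ distances is either collinear or of size bounded in terms of $d$. This settles the Erd\H{o}s--Ulam problem for these norms. We also show that $n$-point configurations with rational distances are dense exactly when $n\leq 2d$, and that the analogue of Harborth's conjecture on integral drawings of planar graphs is false. These results are unconditional. Under Schanuel's conjecture, the bound and the counterexample extend to every transcendental $p>1$.
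\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{rational distance sets}, that is, subsets of a normed space in which any two points are at rational distance. The \emph{Erd\H{o}s--Ulam problem} asks whether the plane has a dense subset of this kind. A companion question of Erd\H{o}s asks whether rational distance sets in general position can be arbitrarily large (see \cite[D20]{guy}).

For the Euclidean norm, Solymosi and de Zeeuw \cite{sdz} showed that lines and circles are the only irreducible algebraic curves containing an infinite rational distance set. A negative answer to the Erd\H{o}s--Ulam problem follows from the Bombieri--Lang conjecture \cite{shaffaf,tao}, and also from the $abc$ conjecture \cite{pasten}. Lang's conjecture gives a uniform bound for sets in general position \cite{abt}. We know of no unconditional answer to either question.

We consider these questions for the norms
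\[\|\mathbf{x}\|_p=\left(|x_1|^p+\cdots+|x_d|^p\right)^{1/p},\qquad p>1,\ d\geq 2,\]
when $p$ is \emph{exponentially transcendental} (see \S\ref{subsec:schanuel}). This condition excludes only countably many real numbers. Throughout the paper, distances and lengths are measured with $\|\cdot\|_p$. The first theorem answers both questions in every dimension, and it allows the distances to range over a much larger field than $\Q$.

\begin{thm}
\label{thm:ulam}
For all integers $d\geq 2$ and $\tau\geq 0$ there is an effectively computable number $N(d,\tau)$ with the following property. Let $p>1$ be exponentially transcendental, and let $S\subseteq\R^d$ be a set whose distances lie in a field of transcendence degree at most $\tau$ over $\Q$. Then either $S$ is contained in a line, or $|S|\leq N(d,\tau)$.

In particular, every infinite rational distance set is collinear, and no rational distance set is dense in a non-empty open subset of $\R^d$.
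\end{thm}

Every line contains an infinite rational distance set, so the first alternative is needed.

A finite version of the problem, which goes back to Schoenberg and Besicovitch \cite{besicovitch}, asks whether every $n$-gon can be approximated by $n$-gons with rational sides and diagonals. In the Euclidean plane this is true for $n=4$ by a theorem of Mordell \cite{mordell}, and to our knowledge it is open for $n\geq 5$. Our second theorem gives the exact threshold for generic $p$, and does so for an arbitrary pattern of prescribed distances. A \emph{placement} of a simple graph on $\{1,\ldots,n\}$ is a tuple $(\mathbf{q}_1,\ldots,\mathbf{q}_n)\in(\R^d)^n$, and the length of the edge $ij$ is $\|\mathbf{q}_i-\mathbf{q}_j\|_p$.

\begin{thm}
\label{thm:density}
Let $p>1$ be exponentially transcendental, let $d\geq 2$, and let $E$ be the edge set of a simple graph on $\{1,\ldots,n\}$.
\begin{enumerate}[(a)]
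\item If $E$ is a union of $d$ forests, then the placements in which every edge has rational length are dense in $(\R^d)^n$.
\item Otherwise, the placements in which every edge has algebraic length are nowhere dense in $(\R^d)^n$.
\end{enumerate}
In particular, the $n$-tuples all of whose distances are rational are dense in $(\R^d)^n$ if and only if $n\leq 2d$.
\end{thm}

So in the plane every quadrilateral can be approximated, and most pentagons cannot.

The planar case of our method reaches two more problems. Harborth's conjecture \cite{kemnitz-harborth} predicts that every planar graph has a crossing-free straight-line drawing with integer Euclidean edge lengths; it holds for cubic graphs by \cite{ggm}. The four-distance problem \cite[D19]{guy} asks for a point at rational distance from the four vertices of the unit square. For comparison with part (a) below, Almering \cite{almering} proved that the points at rational Euclidean distance from the vertices of a triangle with rational sides are dense in the plane.

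\begin{thm}
\label{thm:plane}
There are an integer $N_0$ and a finite planar graph $\mathcal{P}$ such that the following hold in $\R^2$ for every exponentially transcendental $p>1$.
\begin{enumerate}[(a)]
\item Given any three non-collinear points, at most $N_0$ points are at algebraic distance from all three.
\item $\mathcal{P}$ has no crossing-free straight-line drawing in which all edge lengths are algebraic.
\item No point is at algebraic distance from all four vertices of $[0,1]^2$.
\end{enumerate}
\end{thm}

These theorems say nothing about $p=2$, or about any other algebraic exponent. For the remaining transcendental exponents we have a conditional result.

\begin{thm}
\label{thm:conditional}
Schanuel's conjecture implies that Theorem \ref{thm:ulam} and parts (a) and (b) of Theorem \ref{thm:plane} hold for every transcendental $p>1$.
\end{thm}

\subsection{Summary of the proofs}
To a configuration we attach the multiplicative group $G$ generated by the coordinates of its unit direction vectors. By a theorem of Bays, Kirby and Wilkie \cite{bkw}, which rests on the Ax--Schanuel theorem, the number of independent algebraic relations among the $p$-th powers of a basis of $G$ is at most the transcendence degree of $G$. We use this in two ways.
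\begin{enumerate}[(a)]
\item Every unit vector which enlarges $G$ contributes a new relation. When the distances are algebraic, the transcendence degree grows too slowly to allow many of these, so $G$ has bounded rank. Uniform bounds for unit equations then bound the number of directions. This gives Theorems \ref{thm:ulam} and \ref{thm:plane}.
\item A placement of a graph with too many edges of algebraic length satisfies a multiplicative relation. There are countably many possible relations, and together they define a dense set, so for Theorem \ref{thm:density} we must reduce to finitely many. This is a problem of Zilber--Pink type, and the genericity of $p$ lets us solve it with the weak form of that conjecture.
\end{enumerate}
The way the weak Zilber--Pink theorem is used in (b), by passing to a subgroup from a finite list inside which the intersection is typical and then counting fibre dimensions, is taken from Bays and Kirby \cite[\S11]{bays-kirby} and Eterovi\'c \cite[\S3.4 and \S5]{eterovic}. Its combination with Laurent's theorem in the study of powers is due to Zilber \cite{zilber-sums}.

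\subsection{Earlier results for non-Euclidean norms}
Eppstein \cite{eppstein} extended the theorem of Anning and Erd\H{o}s \cite{anning-erdos} to strictly convex planar norms: an infinite set with \emph{integer} distances is collinear. The bounds in such theorems depend on the diameter of the set, so they do not restrict rational distance sets. Alon, Buci\'c and Sauermann \cite{abs} proved that, for a comeagre set of norms on $\R^d$, the unit vectors satisfy few $\Q$-linear relations, and they derived nearly optimal bounds for unit and distinct distances. Their results and ours express the same principle, that a generic norm admits no overdetermined configurations. However, the $\ell_p$ norms form a meagre set, so the Baire category argument does not apply to them. The connection between unions of forests and rigidity in $\ell_p$ spaces appears in the work of Kitson and Power \cite{kitson-power}.

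\subsection{Structure of the paper}
\begin{enumerate}
\item[\S2:] We fix notation and state the transcendence and Diophantine results that we need.
\item[\S3:] We prove a version of the Schanuel property which is uniform in algebraic parameters.
\item[\S4:] We prove Theorems \ref{thm:ulam} and \ref{thm:plane}. This section does not depend on \S3.
\item[\S5:] We prove Theorem \ref{thm:density}.
\item[\S6:] We prove Theorem \ref{thm:conditional}.
\end{enumerate}

\section{Background}

\subsection{Basic notation}
\begin{itemize}
\item We write $\td(X/F)$ for the transcendence degree of $F(X)$ over $F$, and $\td(X)$ for $\td(X/\Q)$.
\item We regard $\R_{>0}$ as a $\Q$-vector space, written multiplicatively. A \emph{group} will mean a finite-dimensional subspace $G$ of $\R_{>0}$, and $\rk G$ is its dimension. We set $G^p:=\{g^p:g\in G\}$, which is a group of the same rank.
\item Given groups, numbers and vectors, we use $\langle\cdots\rangle$ for the smallest group containing the given groups and the absolute values of all the non-zero numbers and coordinates listed.
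\item A \emph{unit vector} is a vector $\mathbf{u}$ with $\|\mathbf{u}\|_p=1$. The \emph{direction} from $\mathbf{a}$ to $\mathbf{v}\neq\mathbf{a}$ is the unit vector $(\mathbf{v}-\mathbf{a})/\|\mathbf{v}-\mathbf{a}\|_p$.
\item For $\mathbf{u}\in\R_{>0}^N$ we write $\mathbf{u}^p=(u_1^p,\ldots,u_N^p)$, and for $\mathbf{m}\in\Z^N$ we write $\mathbf{u}^{\mathbf{m}}=u_1^{m_1}\cdots u_N^{m_N}$.
\item Subvarieties are Zariski closed and may be reducible. Subtori are connected.
\end{itemize}

\subsection{The Schanuel property for powers}
\label{subsec:schanuel}
A real number is \emph{exponentially algebraic} if it is a coordinate of a non-singular real solution of a system of $n$ equations $f_i(x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n})=0$, for some $n$ and some polynomials $f_i$ with integer coefficients. Otherwise it is \emph{exponentially transcendental}. Non-singular solutions are isolated, so there are only countably many exponentially algebraic numbers.

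\begin{thm}[{\cite[Theorem 1.1]{bkw}}]
\label{thm:bkw}
If $p\in\R$ is exponentially transcendental and $y_1,\ldots,y_n\in\R_{>0}$ are multiplicatively independent, then
\[\td\left(y_1,\ldots,y_n,y_1^p,\ldots,y_n^p/\Q(p)\right)\geq n.\]
\end{thm}

\begin{defn}
For a group $G$ we put
\[\varepsilon(G):=\rk G-\td(G^p)\qquad\text{and}\qquad\delta(G):=\td(G)-\varepsilon(G).\]
Given an integer $\kappa\geq 0$, we say that $p$ \emph{satisfies $(\mathrm{S}_\kappa)$} if $\delta(G)\geq-\kappa$ for every group $G$.
\end{defn}

Applying Theorem \ref{thm:bkw} to a basis of $G$ shows that every exponentially transcendental $p$ satisfies $(\mathrm{S}_0)$, and hence also $(\mathrm{S}_1)$. We will use repeatedly that $\varepsilon$ is monotone: if $G\subseteq G'$, then $\td(G'^p)-\td(G^p)\leq\rk G'-\rk G$, and so $0\leq\varepsilon(G)\leq\varepsilon(G')$.

\subsection{Unit equations}
A bound of the following kind was first proved by Evertse, Schlickewei and Schmidt \cite{ess}. We quote the version of Amoroso and Viada.

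\begin{thm}[{\cite[Theorem 6.2]{amoroso-viada}}]
\label{thm:unit}
Let $\Gamma$ be a subgroup of $(\C^\times)^m$ of finite rank $r$. Then the equation $a_1+\cdots+a_m=1$ has at most $(8m)^{4m^4(m+r+1)}$ solutions in $\Gamma$ with no vanishing subsum.
\end{thm}

Set $D(d,\rho):=3^d(8d)^{4d^4(d+d\rho+1)}$.

\begin{cor}
\label{cor:directions}
Let $G$ be a group of rank at most $\rho$.
\begin{enumerate}[(a)]
\item At most $D(d,\rho)$ unit vectors $\mathbf{u}\in\R^d$ satisfy $\langle\mathbf{u}\rangle\subseteq G$.
\item Let $\mathbf{a}_1,\mathbf{a}_2,\mathbf{a}_3\in\R^d$ be non-collinear. There are at most $D(d,\rho)^3$ other points $\mathbf{v}$ for which the directions $\mathbf{u}_i$ from $\mathbf{a}_i$ to $\mathbf{v}$ satisfy $\langle\mathbf{u}_1,\mathbf{u}_2,\mathbf{u}_3\rangle\subseteq G$.
\end{enumerate}
\end{cor}
\begin{proof}
Fix one of the $3^d$ sign patterns for $\mathbf{u}$, with $m$ non-zero entries. The corresponding numbers $|u_k|^p$ determine $\mathbf{u}$, and they solve the unit equation in $(G^p)^m$, which has rank at most $m\rho$. They are positive, so no subsum vanishes. This gives (a). If two distinct points have the same three directions, then the line through them contains $\mathbf{a}_1,\mathbf{a}_2,\mathbf{a}_3$. So (b) follows from (a).
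\end{proof}

\section{Atypical Intersections}

In this section $T=(\C^\times)^N$. A \emph{parametric family} $(V_{\mathbf{r}})_{\mathbf{r}\in R}$ of subvarieties of $T$ is the family of fibres of a constructible subset of $T\times R$, where $R$ is a constructible set and each fibre is closed in $T$.

\subsection{Weak Zilber--Pink}
We start with two known finiteness theorems.

\begin{thm}[{\cite[Corollary 3]{zilber-cit}, \cite[Theorem 4.6]{kirby}}]
\label{thm:weakzp}
For every parametric family $(V_{\mathbf{r}})_{\mathbf{r}\in R}$ of subvarieties of $T$ there is a finite set $\mathcal{H}_0$ of proper subtori with the following property. If $C$ is a coset of a subtorus and $Y$ is an irreducible component of $V_{\mathbf{r}}\cap C$ with
\[\dim Y>\dim V_{\mathbf{r}}+\dim C-N,\]
then $Y$ lies in a coset of a member of $\mathcal{H}_0$.
\end{thm}

\begin{thm}[Laurent \cite{laurent}]
\label{thm:laurent}
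A subvariety of $T$ contains only finitely many maximal torsion cosets, where a torsion coset is a translate of a subtorus by a point of finite order.
\end{thm}

For an irreducible subvariety $X\subseteq T$, let $H_X$ be the smallest subtorus which has a coset containing $X$. The next statement is the usual iterated form of Theorem \ref{thm:weakzp} (cf.\ \cite[\S11]{bays-kirby} and \cite[\S3.4]{eterovic}).

\begin{cor}
\label{cor:weakzp}
For every parametric family $(V_{\mathbf{r}})_{\mathbf{r}\in R}$ of subvarieties of $T$ there is a finite set $\mathcal{H}$ of subtori with the following property. For every $\mathbf{r}$, every irreducible subvariety $X\subseteq V_{\mathbf{r}}$ and every $\mathbf{x}\in X$, there is $H\in\mathcal{H}$ such that $H_X\subseteq H$ and
\[\dim H-\dim(V_{\mathbf{r}}\cap\mathbf{x}H)\leq\dim H_X-\dim X.\]
\end{cor}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\mathcal{H}$ consist of $T$ and of the subtori obtained by applying the induction hypothesis, for each $H_1\in\mathcal{H}_0$, to the family $(\mathbf{x}^{-1}V_{\mathbf{r}}\cap H_1)_{(\mathbf{r},\mathbf{x})\in R\times T}$ of subvarieties of $H_1$.

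If $\dim X\leq\dim V_{\mathbf{r}}+\dim H_X-N$, then $H=T$ works. Otherwise Theorem \ref{thm:weakzp} applies to a component of $V_{\mathbf{r}}\cap\mathbf{x}H_X$ containing $X$. So $\mathbf{x}^{-1}X\subseteq\mathbf{x}^{-1}V_{\mathbf{r}}\cap H_1$ for some $H_1\in\mathcal{H}_0$, and the induction hypothesis, applied to $\mathbf{x}^{-1}X$ and the identity element, provides $H$.
\end{proof}

\subsection{Uniformity in algebraic parameters}

\begin{prop}
\label{prop:uniform}
Suppose that $p$ satisfies $(\mathrm{S}_0)$. Let $(V_{\mathbf{r}})_{\mathbf{r}\in R}$ be a parametric family of subvarieties of $T$ and let $W\subseteq T$ be a subvariety, both defined over $\Qbar$. Assume that $\dim V_{\mathbf{r}}+\dim W<N$ for all $\mathbf{r}\in R$. Then there is a finite set $M\subseteq\Z^N\setminus\{\mathbf{0}\}$ such that, whenever
\[\mathbf{r}\in R(\Qbar),\qquad\mathbf{u}\in V_{\mathbf{r}}\cap\R_{>0}^N\qquad\text{and}\qquad\mathbf{u}^p\in W,\]
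we have $\mathbf{u}^{\mathbf{m}}=1$ for some $\mathbf{m}\in M$.
\end{prop}
\begin{proof}
Let $\mathcal{H}$ be given by Corollary \ref{cor:weakzp}. For each $H\in\mathcal{H}$, fix a basis of the characters trivial on $H$. This identifies the quotient map with a monomial map $\pi_H:T\to(\C^\times)^{N-\dim H}$. For $0\leq g\leq N$, let $W_{H,g}$ be the Zariski closure of the set of points over which the fibre of $\pi_H|_W$ is non-empty and of dimension at least $g$. This is a finite collection of varieties defined over $\Qbar$, and the fibre-dimension theorem shows that each non-empty one satisfies
\begin{equation}
\label{eq:WHg}
\dim W_{H,g}\leq\dim W-g.
\end{equation}

Now take $\mathbf{r}$ and $\mathbf{u}$ as in the statement. Let $X$ be the smallest subvariety defined over $\Qbar$ that contains $\mathbf{u}$. It is irreducible, and $X\subseteq V_{\mathbf{r}}$ because $\mathbf{r}$ is algebraic. Put $G:=\langle\mathbf{u}\rangle$ and $G_0:=G\cap\Qbar$. A character is trivial on $H_X$ exactly when it is constant on $X$, that is, when its value at $\mathbf{u}$ is algebraic. Therefore
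\[\td(G)=\dim X\qquad\text{and}\qquad\rk G=\dim H_X+\rk G_0.\]

Let $H\in\mathcal{H}$ be given by Corollary \ref{cor:weakzp} for $X$ and $\mathbf{u}$, and write $\pi=\pi_H$. As $H_X\subseteq H$, the group $G_1:=\langle\pi(\mathbf{u})\rangle$ is contained in $G_0$. Set
\[\mathbf{z}:=\pi(\mathbf{u}^p)=\pi(\mathbf{u})^p\qquad\text{and}\qquad g:=\td\left(\mathbf{u}^p/\Q(\mathbf{z})\right).\]
The fibre of $\pi|_W$ over $\mathbf{z}$ is defined over $\Qbar(\mathbf{z})$ and contains $\mathbf{u}^p$, so $\mathbf{z}\in W_{H,g}$. We have $\td(\mathbf{z})\leq\rk G_1\leq\rk G_0$. Using this, then $(\mathrm{S}_0)$, and then the choice of $H$, we get
\begin{align*}
g&\geq\td(G^p)-\rk G_0\\
&\geq\rk G-\td(G)-\rk G_0\\
&=\dim H_X-\dim X\\
&\geq\dim H-\dim V_{\mathbf{r}}.
\end{align*}
By \eqref{eq:WHg},
\[\dim W_{H,g}\leq\dim W+\dim V_{\mathbf{r}}-\dim H<N-\dim H,\]
so $W_{H,g}$ is a proper subvariety of $\pi(T)$.

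Let $B$ be the smallest algebraic subgroup of $\pi(T)$ containing $\mathbf{z}$. The coordinates of $\mathbf{z}$ are positive, so the lattice of their multiplicative relations is primitive, and $B$ is a subtorus of dimension $\rk G_1$. Since $\td(G_1)=0$, property $(\mathrm{S}_0)$ gives $\td(\mathbf{z})\geq\rk G_1$. Thus $\mathbf{z}$ is generic in $B$ over $\Qbar$, and so $B\subseteq W_{H,g}$.

A maximal torsion coset of $W_{H,g}$ containing $B$ contains the identity, so it is a proper subtorus of $\pi(T)$. By Theorem \ref{thm:laurent} it belongs to a finite list which does not depend on $\mathbf{r}$ or $\mathbf{u}$. For each subtorus in the list choose a non-trivial character which is trivial on it, and compose with the relevant $\pi_H$. Let $M$ be the set of exponent vectors of the resulting characters of $T$. Then $(\mathbf{u}^{\mathbf{m}})^p=1$ for some $\mathbf{m}\in M$, and hence $\mathbf{u}^{\mathbf{m}}=1$.
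\end{proof}

\section{Uniform Bounds}

The arguments in this section, except the proof of Theorem \ref{thm:plane}(c), use only that $p$ satisfies $(\mathrm{S}_1)$. We will need this in \S\ref{sec:conditional}. They all start from the following observation.

\begin{lem}
\label{lem:onevector}
Let $G$ be a group, let $\mathbf{u}\in\R^d$ be a unit vector, and let $G'=\langle G,\mathbf{u}\rangle$. If $G'\neq G$, then $\varepsilon(G')\geq\varepsilon(G)+1$.
\end{lem}
\begin{proof}
Choose $z_1,\ldots,z_s\in G'$ whose classes form a basis of $G'/G$. After replacing them by suitable roots, we can write $|u_k|=g_k\mathbf{z}^{\mathbf{m}_k}$ for each $k$ with $u_k\neq 0$, where $g_k\in G$ and $\mathbf{m}_k\in\Z^s$. As $G'\neq G$, some $\mathbf{m}_k$ is non-zero. The Laurent polynomial
\[\sum_{u_k\neq 0}g_k^p\,\mathbf{Z}^{\mathbf{m}_k}-1\]
has coefficients in $\Q(G^p)$ and vanishes at $\mathbf{z}^p$. Its non-constant terms have positive coefficients and cannot cancel, so it is not the zero polynomial. Hence $\td(G'^p)\leq\td(G^p)+s-1$, whereas $\rk G'=\rk G+s$.
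\end{proof}

\subsection{Proof of Theorem \ref{thm:ulam}}

\begin{proof}[Proof of Theorem \ref{thm:ulam}]
It is enough to bound $|S|$ when $S$ is finite and not collinear. We may translate so that $\mathbf{0}\in S$. Let $F\subseteq\R$ be the field generated by the distances, so that $\td(F)\leq\tau$. Let $G$ be the group generated by all the directions between points of $S$, and set $\rho:=\rk G$. Let $t$ be the transcendence degree over $F$ of the set of all coordinates of points of $S$.

We first bound $\rho$ from above. Build $G$ from the trivial group by adjoining one direction at a time. Each step raises the rank by at most $d$, so at least $\rho/d$ steps enlarge the group. By Lemma \ref{lem:onevector} and $(\mathrm{S}_1)$,
\begin{equation}
\label{eq:upper}
\frac{\rho}{d}\leq\varepsilon(G)\leq\td(G)+1\leq t+\tau+1.
\end{equation}

Next we bound $\rho$ from below. Choose a transcendence basis over $F$ from among the coordinates of the points of $S$. Say that $t_k$ of its elements are chosen as $k$-th coordinates, so that $t_1+\cdots+t_d=t$. These $t_k$ numbers and $0$ have $t_k(t_k+1)/2$ pairwise differences. Taken over all $k$, the differences are pairwise non-proportional linear forms in the transcendence basis. By unique factorisation they are multiplicatively independent modulo $F^\times$. Each of them, divided by a distance, is a coordinate of a direction, and the distances lie in $F^\times$. Hence
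\begin{equation}
\label{eq:lower}
\rho\geq\sum_{k=1}^d\frac{t_k(t_k+1)}{2}\geq\frac{t^2}{2d}.
\end{equation}

Combining \eqref{eq:upper} and \eqref{eq:lower} gives $t^2\leq 2d^2(t+\tau+1)$, and so $t\leq 2d^2+\tau+1$. By \eqref{eq:upper} again, $\rho\leq 2d^3+2d(\tau+1)$. Applying Corollary \ref{cor:directions}(b) to three non-collinear points of $S$, we obtain
\[|S|\leq N(d,\tau):=3+D\left(d,\,2d^3+2d(\tau+1)\right)^3.\qedhere\]
\end{proof}

\subsection{Three distances in the plane}
A point of the plane has two degrees of freedom, so prescribing three distances should lower $\delta$. The next lemma shows that multiplicative coincidences cannot prevent this.

\begin{lem}
\label{lem:three}
Let $G$ be a group, and let $\mathbf{a}_1,\mathbf{a}_2,\mathbf{a}_3\in\R^2$ be non-collinear points whose differences have coordinates algebraic over $\Q(G)$. Let $\mathbf{v}$ be a different point, at algebraic distance from each $\mathbf{a}_i$. Let $\mathbf{u}_i$ be the direction from $\mathbf{a}_i$ to $\mathbf{v}$, and let $G'=\langle G,\mathbf{u}_1,\mathbf{u}_2,\mathbf{u}_3\rangle$. If $G'\neq G$, then $\delta(G')\leq\delta(G)-1$.
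\end{lem}
\begin{proof}
Let $K$ be the field of real numbers algebraic over $\Q(G)$. The quotient $\R^\times/K^\times$ is a $\Q$-vector space in which $G$ has trivial image, and we write $[z]$ for the class of $z$. After a translation we have $\mathbf{a}_i=(\alpha_i,\beta_i)\in K^2$. Writing $\mathbf{v}=(x,y)$ and $r_i=\|\mathbf{v}-\mathbf{a}_i\|_p\in K$, we have
\[\mathbf{u}_i=\left(\frac{x-\alpha_i}{r_i},\ \frac{y-\beta_i}{r_i}\right).\]
Put $t:=\td(x,y/K)$ and $e:=\varepsilon(G')-\varepsilon(G)$. Then $\delta(G')-\delta(G)=t-e$, so we must show that $e\geq t+1$. Lemma \ref{lem:onevector} gives $e\geq 1$, which settles the case $t=0$.

\textbf{Suppose that $t=2$.} The classes $[x-\alpha]$ and $[y-\beta]$, for $\alpha,\beta\in K$, are then linearly independent. Form the bipartite graph with an edge joining $[x-\alpha_i]$ to $[y-\beta_i]$ for $i=1,2,3$. It has three distinct edges, so it is a forest. We can therefore order the edges so that each has an endpoint which lies on no earlier edge. If we adjoin the $\mathbf{u}_i$ to $G$ in this order, every step enlarges the group. By Lemma \ref{lem:onevector}, $e\geq 3$.

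\textbf{Suppose now that $t=1$}, and assume for a contradiction that $e=1$. By symmetry we may take $x\notin K$. Then $\langle G,\mathbf{u}_i\rangle\neq G$ for each $i$. If adjoining another $\mathbf{u}_j$ enlarged this group, Lemma \ref{lem:onevector} would give $e\geq 2$. So
\begin{equation}
\label{eq:same}
G'=\langle G,\mathbf{u}_i\rangle\qquad\text{for }i=1,2,3,
\end{equation}
and in particular $\rk(G'/G)\leq 2$.

The $\alpha_i$ are not all equal, and the classes $[x-\alpha]$ with $\alpha\in K$ are independent. So the image of $G'/G$ in $\R^\times/K^\times$ has dimension at least $2$. It follows that $\rk(G'/G)=2$ and $G'\cap K=G$. By \eqref{eq:same}, this image is spanned by the classes of the coordinates of $\mathbf{u}_1$, so $y\notin K$. The classes $[y-\beta]$ with $\beta\in K$ are therefore independent too, and the $\beta_i$ take at most two values. After renumbering, $\beta_1=\beta_2$, and so $\alpha_1\neq\alpha_2$.

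The number $r_1/r_2$ is the quotient of the second coordinates of $\mathbf{u}_2$ and $\mathbf{u}_1$, so it lies in $G'\cap K=G$. Put $c:=(r_1/r_2)^p\in G^p$ and $b:=|y-\beta_1|^p/r_1^p$. The $p$-th powers of the absolute values of the coordinates of $\mathbf{u}_1$ and $\mathbf{u}_2$ are
\[(1-b,\ b)\qquad\text{and}\qquad(1-cb,\ cb).\]
We have $c\neq 1$, since $[x-\alpha_1]\neq[x-\alpha_2]$. By \eqref{eq:same}, $G'^p=\langle G^p,b,1-b\rangle$. As $\td(G'^p)-\td(G^p)=2-e=1$, the number $b$ is transcendental over $\Q(G^p)$. But then $b$, $1-b$ and $1-cb$ are three elements of $G'^p$ which are multiplicatively independent modulo $G^p$. This contradicts $\rk(G'/G)=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Consider any chain of groups which starts with a group of rank at most $4$, and in which each step is of the kind described in Lemma \ref{lem:three}. The first group has $\delta\leq 4$, and by $(\mathrm{S}_1)$ every group has $\delta\geq-1$. So at most five steps enlarge the group, and each of them raises the rank by at most $6$. Hence every group in the chain has rank at most $34$. Set $D:=D(2,34)$.

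(a) Let $\mathbf{a}_1,\mathbf{a}_2,\mathbf{a}_3$ be the given points, and start with $\langle\mathbf{a}_2-\mathbf{a}_1,\mathbf{a}_3-\mathbf{a}_1\rangle$. As long as there is another point at algebraic distance from all the $\mathbf{a}_i$ whose three directions enlarge the current group, adjoin those directions. The process stops at a group of rank at most $34$, which accounts for the directions of every such point. By Corollary \ref{cor:directions}(b) we may take $N_0=D^3+3$.

(b) Let $m=D+2$. Let $\mathcal{P}$ consist of a path $v_1,\ldots,v_m$ and two adjacent vertices $a$ and $b$, each joined to every $v_i$. This graph is planar, as $v_{i+1}$ can be drawn inside the triangle $abv_i$. Suppose that $\mathcal{P}$ has a crossing-free straight-line drawing with algebraic edge lengths, with its vertices at $\mathbf{a},\mathbf{b},\mathbf{v}_1,\ldots,\mathbf{v}_m$. The points $\mathbf{a},\mathbf{b},\mathbf{v}_i$ are pairwise adjacent, so they are not collinear.

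Put $G_1:=\langle\mathbf{b}-\mathbf{a},\mathbf{v}_1-\mathbf{a}\rangle$, and let $G_{i+1}$ be generated by $G_i$ and the directions from $\mathbf{a}$, $\mathbf{b}$ and $\mathbf{v}_i$ to $\mathbf{v}_{i+1}$. Since the edge lengths are algebraic, the coordinates of $\mathbf{b}-\mathbf{a}$ and $\mathbf{v}_i-\mathbf{a}$ are algebraic over $\Q(G_i)$. So Lemma \ref{lem:three} applies at each step, and $\rk G_m\leq 34$. No two edges overlap, so the $D+1$ directions from $\mathbf{a}$ to $\mathbf{v}_2,\ldots,\mathbf{v}_m$ are distinct. This contradicts Corollary \ref{cor:directions}(a).

(c) Suppose that $\mathbf{v}$ is at algebraic distance from the four vertices. By the symmetries of the square, we may assume that $\mathbf{v}$ is none of $(0,0)$, $(1,0)$ and $(0,1)$. Apply Lemma \ref{lem:three} to these three points and $G=\{1\}$. As $\delta(G)=0$, property $(\mathrm{S}_0)$ forces $G'=\{1\}$. So each of the three directions is horizontal or vertical, which means that $\mathbf{v}$ shares a coordinate with each of the three points. The only such point is $(0,0)$, a contradiction.
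\end{proof}

\begin{remark}
A dense set of exponents must be excluded in part (c). The centre of the square is at distance $2^{1/p}/2$ from each vertex, and this is rational whenever $p=\log 2/\log q$ for a rational number $q\in(1,2)$.
\end{remark}

\section{Density Results}

In this section $p$ satisfies $(\mathrm{S}_0)$. We write $\mathbf{q}_i=(q_{i1},\ldots,q_{id})$. By the \emph{differences} of a placement we mean the numbers $|q_{ik}-q_{jk}|$ with $i<j$ and $1\leq k\leq d$.

\subsection{Two independence lemmas}

\begin{lem}
\label{lem:rationalpoints}
The placements with rational coordinates whose differences are non-zero and multiplicatively independent are dense in $(\R^d)^n$.
\end{lem}
\begin{proof}
We choose the $dn$ coordinates one at a time, each in a prescribed open interval. Suppose that the next one is a $k$-th coordinate, and let $\alpha_1,\ldots,\alpha_h$ be the $k$-th coordinates already chosen. Take distinct primes $\ell_1,\ldots,\ell_h$ at which all the differences formed so far are units. By weak approximation, the interval contains a rational number $x$ with $\ord_{\ell_j}(x-\alpha_j)=1$ for all $j$. Then $\ord_{\ell_j}(x-\alpha_i)=0$ for $i\neq j$. So $|x-\alpha_j|$ is the only difference so far with non-zero order at $\ell_j$, and independence is preserved.
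\end{proof}

A \emph{chamber} is a connected component of the set of placements whose differences are all non-zero. There are finitely many chambers, they are open, and their union is dense. On each chamber we have the positive real analytic functions
\[u_{ijk}:=\frac{|q_{ik}-q_{jk}|}{\|\mathbf{q}_i-\mathbf{q}_j\|_p},\qquad i<j,\quad 1\leq k\leq d.\]

\begin{lem}
\label{lem:functions}
Let $d\geq 2$, and let $m_{ijk}$ be integers which are not all zero. Then the equation $\prod u_{ijk}^{m_{ijk}}=1$ defines a nowhere dense subset of each chamber.
\end{lem}
\begin{proof}
Otherwise, by analyticity, the equation holds on a whole chamber. Its logarithm has the form $\sum_{i<j}\phi_{ij}(\mathbf{q}_i-\mathbf{q}_j)=0$, where
\[\phi_{ij}(\mathbf{x})=\sum_{k=1}^dm_{ijk}\log\frac{|x_k|}{\|\mathbf{x}\|_p}\]
is analytic on an open orthant. Differentiating once in a coordinate of $\mathbf{q}_i$ and once in a coordinate of $\mathbf{q}_j$ removes every other summand. So the Hessian of $\phi_{ij}$ vanishes on an open set, and $\phi_{ij}$ is affine on the orthant. It is also homogeneous of degree $0$, so it is constant. Let $x_k$ tend to $0$ with the other coordinates fixed. As $d\geq 2$, all terms but the $k$-th stay bounded, and so $m_{ijk}=0$. This holds for all $i,j,k$, which is a contradiction.
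\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
(a) Partition $E$ into forests $E_1,\ldots,E_d$, and consider the map
\[\Phi:(\R^d)^n\to\R^E,\qquad\Phi(\mathbf{q})=\left(\|\mathbf{q}_i-\mathbf{q}_j\|_p^p\right)_{ij\in E}.\]
Let $\mathbf{q}$ be a placement as in Lemma \ref{lem:rationalpoints}. The group $G$ generated by its differences has $\td(G)=0$, so by $(\mathrm{S}_0)$ the $p$-th powers of the differences are algebraically independent over $\Q$. Hence so are the numbers
\[w_{ijk}:=\frac{|q_{ik}-q_{jk}|^p}{q_{ik}-q_{jk}},\qquad i<j.\]
In the Jacobian matrix of $\Phi/p$ at $\mathbf{q}$, row $ij$ has the entry $w_{ijk}$ in column $(i,k)$ and $-w_{ijk}$ in column $(j,k)$, for each $k$, and zeros elsewhere.

By algebraic independence, the rank of this matrix is at least the rank of any specialisation of the $w_{ijk}$. As in \cite{whiteley}, we specialise $w_{ijk}$ to $1$ if $ij\in E_k$, and to $0$ otherwise. The result is block diagonal, and its blocks are the oriented incidence matrices of the forests $E_k$. These have independent rows, so the rank is $|E|$. Therefore $\Phi$ is a submersion at $\mathbf{q}$, and it maps every neighbourhood of $\mathbf{q}$ onto a neighbourhood of $\Phi(\mathbf{q})$. The latter contains a tuple of $p$-th powers of positive rational numbers. Since such $\mathbf{q}$ are dense, (a) follows.

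(b) By a theorem of Nash-Williams \cite{nash-williams}, a graph is a union of $d$ forests if and only if each subgraph with $n'\geq 1$ vertices has at most $d(n'-1)$ edges. The preimage of a nowhere dense set under a coordinate projection is nowhere dense, so we may pass to a subgraph and assume that $|E|>d(n-1)$. It is enough to work in one chamber. Let $s_{ijk}$ be the sign of $q_{ik}-q_{jk}$ on it.

Set $N=d|E|$, and index the coordinates of $T=(\C^\times)^N$ by the triples $ijk$ with $ij\in E$. For $\mathbf{r}\in(\C^\times)^E$, let $V_{\mathbf{r}}$ be the intersection of $T$ with the image of the linear map
\[(\C^d)^n\to\C^N,\qquad\mathbf{q}\mapsto\left(\frac{s_{ijk}(q_{ik}-q_{jk})}{r_{ij}}\right)_{ijk}.\]
Translations lie in the kernel, so $\dim V_{\mathbf{r}}\leq d(n-1)$. Let
\[W:=\left\{\mathbf{a}\in T:\ a_{ij1}+\cdots+a_{ijd}=1\text{ for all }ij\in E\right\},\]
which has dimension $N-|E|$. The family and $W$ are defined over $\Q$, and $\dim V_{\mathbf{r}}+\dim W<N$. Let $M$ be the finite set given by Proposition \ref{prop:uniform}.

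Suppose that a placement in the chamber has a tuple $\mathbf{r}$ of algebraic edge lengths. Then $\mathbf{u}=(u_{ijk})$ lies in $V_{\mathbf{r}}\cap\R_{>0}^N$ and $\mathbf{u}^p\in W$, so $\mathbf{u}^{\mathbf{m}}=1$ for some $\mathbf{m}\in M$. By Lemma \ref{lem:functions}, all such placements lie in a finite union of nowhere dense sets. This proves (b).

Finally, by the criterion of Nash-Williams, the complete graph on $n$ vertices is a union of $d$ forests if and only if $n\leq 2d$.
\end{proof}

\section{Conditional Results}
\label{sec:conditional}

Schanuel's conjecture states that $\td(z_1,\ldots,z_m,e^{z_1},\ldots,e^{z_m})\geq m$ whenever $z_1,\ldots,z_m\in\C$ are linearly independent over $\Q$. The passage from it to an inequality for powers is standard (cf.\ \cite{bkw,zilber-sums}), and we include the argument in the form that we need.

\begin{lem}
\label{lem:schanuel}
Schanuel's conjecture implies that every transcendental $p>1$ satisfies $(\mathrm{S}_1)$.
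\end{lem}
\begin{proof}
Let $G$ be a group of rank $r$, and let $L=\log G\subseteq\R$. Let $s$ be the dimension of the $\Q(p)$-span of $L$. Put $L_1:=\{x\in L:px\in L\}$, and choose a complement $C$ of $L_1$ in $L$.

In the $\Q(p)$-vector space $\Q(p)L/\Q(p)C$, the image of $L$ equals the image of $L_1$. It is therefore a finite-dimensional $\Q$-space stable under multiplication by $p$. As $p$ is transcendental, this image is zero. Hence $s\leq\dim C=r-\dim L_1$. Since $L\cap pL=pL_1$, we get
\[\dim_\Q(L+pL)=2r-\dim L_1\geq r+s.\]
The field generated by $L+pL$ has transcendence degree at most $s+1$. Applying Schanuel's conjecture to a basis of $L+pL$ gives
\[r+s\leq s+1+\td(G)+\td(G^p),\]
which says that $\delta(G)\geq-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
The proofs of Theorem \ref{thm:ulam} and of Theorem \ref{thm:plane}(a) and (b) use only $(\mathrm{S}_1)$, so the result follows from Lemma \ref{lem:schanuel}.
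\end{proof}

\begin{thebibliography}{BKW10}

\bibitem[ABS25]{abs}
N.~Alon, M.~Buci\'c and L.~Sauermann, Unit and distinct distances in typical norms, \emph{Geom. Funct. Anal.} 35 (2025), 1--42.

\bibitem[ABT20]{abt}
K.~Ascher, L.~Braune and A.~Turchet, The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity, \emph{Bull. Lond. Math. Soc.} 52 (2020), 1053--1063.

\bibitem[AE45]{anning-erdos}
N.~H. Anning and P.~Erd\H{o}s, Integral distances, \emph{Bull. Amer. Math. Soc.} 51 (1945), 598--600.

\bibitem[Alm63]{almering}
J.~H.~J. Almering, Rational quadrilaterals, \emph{Indag. Math.} 25 (1963), 192--199.

\bibitem[AV09]{amoroso-viada}
F.~Amoroso and E.~Viada, Small points on subvarieties of a torus, \emph{Duke Math. J.} 150 (2009), 407--442.

\bibitem[Bes59]{besicovitch}
A.~S. Besicovitch, Rational polygons, \emph{Mathematika} 6 (1959), 98.

\bibitem[BK18]{bays-kirby}
M.~Bays and J.~Kirby, Pseudo-exponential maps, variants, and quasiminimality, \emph{Algebra Number Theory} 12 (2018), 493--549.

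\bibitem[BKW10]{bkw}
M.~Bays, J.~Kirby and A.~J. Wilkie, A Schanuel property for exponentially transcendental powers, \emph{Bull. Lond. Math. Soc.} 42 (2010), 917--922.

\bibitem[Epp24]{eppstein}
D.~Eppstein, Non-Euclidean Erd\H{o}s--Anning theorems, arXiv preprint, 2024.

\bibitem[ESS02]{ess}
J.-H. Evertse, H.~P. Schlickewei and W.~M. Schmidt, Linear equations in variables which lie in a multiplicative group, \emph{Ann. of Math.} 155 (2002), 807--836.

\bibitem[Ete22]{eterovic}
S.~Eterovi\'c, Generic solutions of equations involving the modular $j$ function, arXiv preprint, 2022.

\bibitem[GGM08]{ggm}
J.~Geelen, A.~Guo and D.~McKinnon, Straight line embeddings of cubic planar graphs with integer edge lengths, \emph{J. Graph Theory} 58 (2008), 270--274.

\bibitem[Guy04]{guy}
R.~K. Guy, \emph{Unsolved Problems in Number Theory}, third edition, Springer, 2004.

\bibitem[KH01]{kemnitz-harborth}
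A.~Kemnitz and H.~Harborth, Plane integral drawings of planar graphs, \emph{Discrete Math.} 236 (2001), 191--195.

\bibitem[Kir09]{kirby}
J.~Kirby, The theory of the exponential differential equations of semiabelian varieties, \emph{Selecta Math.} 15 (2009), 445--486.

\bibitem[KP14]{kitson-power}
D.~Kitson and S.~C. Power, Infinitesimal rigidity for non-Euclidean bar-joint frameworks, \emph{Bull. Lond. Math. Soc.} 46 (2014), 685--697.

\bibitem[Lau84]{laurent}
M.~Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984), 299--327.

\bibitem[Mor60]{mordell}
L.~J. Mordell, Rational quadrilaterals, \emph{J. London Math. Soc.} 35 (1960), 277--282.

\bibitem[NW64]{nash-williams}
C.~St.~J.~A. Nash-Williams, Decomposition of finite graphs into forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem[Pas17]{pasten}
H.~Pasten, Definability of Frobenius orbits and a result on rational distance sets, \emph{Monatsh. Math.} 182 (2017), 99--126.

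\bibitem[SdZ10]{sdz}
J.~Solymosi and F.~de Zeeuw, On a question of Erd\H{o}s and Ulam, \emph{Discrete Comput. Geom.} 43 (2010), 393--401.

\bibitem[Sha18]{shaffaf}
J.~Shaffaf, A solution of the Erd\H{o}s--Ulam problem on rational distance sets assuming the Bombieri--Lang conjecture, \emph{Discrete Comput. Geom.} 60 (2018), 283--293.

\bibitem[Tao14]{tao}
T.~Tao, The Erd\H{o}s--Ulam problem, varieties of general type, and the Bombieri--Lang conjecture, blog post, December 2014.

\bibitem[Whi88]{whiteley}
W.~Whiteley, The union of matroids and the rigidity of frameworks, \emph{SIAM J. Discrete Math.} 1 (1988), 237--255.

\bibitem[Zil02]{zilber-cit}
B.~Zilber, Exponential sums equations and the Schanuel conjecture, \emph{J. London Math. Soc.} 65 (2002), 27--44.

\bibitem[Zil15]{zilber-sums}
B.~Zilber, The theory of exponential sums, arXiv preprint, 2015.

\end{thebibliography}

\end{document}
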